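\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CW}{W}
\renewcommand{\L}{\Lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Quantitative simplicity]{Quantitative simplicity for Kumjian-Pask algebras}
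\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to within one, the number of terms needed to write an element of a simple Kumjian-Pask algebra as a sum $\sum a_ixb_i$ for a given nonzero $x$. We also characterize the higher-rank graphs for which the same estimate holds in every ideal and over every ring of coefficients.
\end{abstract}

\maketitle

\section{Introduction}

To a row-finite $k$-graph $\L$ without sources, Aranda Pino, Clark, an Huef and Raeburn \cite{ACHR} associated an algebra $\KP_R(\L)$, modelled on the $C^*$-algebra of \cite{KP}. Their uniqueness theorems led to a simplicity theorem: for commutative $R$, the algebra is simple exactly when $R$ is a field and $\L$ is aperiodic and cofinal. This has since been extended to finitely aligned graphs \cite{CP}, and groupoid methods have produced descriptions of entire ideal lattices \cite{CEHS,RH}.

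These results say when $y$ has the form $\sum_{i=1}^\ell a_ixb_i$, but not how long the sum has to be. Write $\ell(y,x)$ for the least possible length. There is one evident obstruction. If $\psi$ is a dimension function, that is, an abstract notion of rank, then $\psi(y)\leq \ell(y,x)\psi(x)$. So $\ell(y,x)$ is at least the supremum $\rho(y,x)$ of the ratios $\psi(y)/\psi(x)$. We prove that, under exactly the hypotheses of the simplicity theorem,
\begin{equation}\label{bound}
\rho(y,x)\leq \ell(y,x)\leq\lfloor\rho(y,x)\rfloor+1.
\end{equation}
This determines $\ell(y,x)$ unless $\rho(y,x)$ is an integer, and in that case both values can occur.

Neither aperiodicity nor cofinality is what makes \eqref{bound} true. We call $\L$ \emph{branching} if no vertex in a quotient graph receives just one infinite path. Our main theorem says that $\L$ is branching if and only if \eqref{bound} holds over every ring $R$, for all matrices $x$ and $y$ with $\ell(y,x)<\infty$. Equivalently, the algebraic Cuntz semigroup \cite{AABPV} of $\KP_R(\L)$ is almost unperforated for every $R$. Since $\KP_R(\L)=R\otimes\KP_\Z(\L)$, this is a ring-theoretic counterpart of R\o rdam's theorem on tensoring with the Jiang-Su algebra \cite{Ro}.

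The estimate \eqref{bound} is classical for simple rings which are locally matricial or purely infinite, and conditions for pure infiniteness of $\KP_R(\L)$ are given in \cite{La,HLM}. However, simple Kumjian-Pask algebras need not be of either kind \cite[\S7]{ACHR}. The closest results we know concern comparison of subsets of the unit space of a groupoid \cite{DZ,GHK,LMW}, or comparison in $C^*$-algebras, such as Chan's recent theorem for finite directed graphs \cite{Ch}. In our setting the former concern idempotents. The latter produce approximate factorizations, whereas we need exact ones for arbitrary elements.

After some background, we state the main theorem in \S\ref{secmain}. Its proof has three parts. In \S\ref{secsets} we compare compact open sets while keeping track of periodicity. In \S\ref{sectiles} we show that, off a small set, any finite family of elements splits into many identical copies. In \S\ref{secelements} we use some of these copies to absorb the error exactly. We treat simple algebras in \S\ref{secsimple}, where we also give a formula for the dimension functions, and \S\ref{secex} contains examples which show that the results are sharp.

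\section{Background}

Throughout, $\L$ is a row-finite $k$-graph without sources, and our conventions for $k$-graphs are those of \cite{ACHR}. The ring $R$ has an identity but need not be commutative, and $\KP_R(\L):=R\otimes_\Z\KP_\Z(\L)$.

\subsection{The path groupoid}
Let $X:=\L^\infty$, with shift maps $\sigma^m$. The groupoid of \cite{KP} is
\[
\G=\{(z,m-n,w):z,w\in X,\ m,n\in\N^k,\ \sigma^mz=\sigma^nw\}.
\]
The arrow $\gamma=(z,p,w)$ has range $r(\gamma)=z$, degree $d(\gamma)=p$ and source $s(\gamma)=w$, and is determined by these. We write $[z]$ for the orbit of $z$ and $P_z:=\{p:(z,p,z)\in\G\}$. For $S\subset\G$ and $E\subset X$, we put $SE:=S\cap s^{-1}(E)$ and $S\cdot E:=r(SE)$.

A \emph{bisection} is a compact open subset of $\G$ on which $r$ and $s$ are injective. It is \emph{homogeneous} if $d$ is constant on it. Two bisections which share an arrow with source $z$ agree over a neighbourhood of $z$. By \cite[Proposition~5.4]{CP}, $\KP_R(\L)$ is the convolution ring of locally constant, compactly supported functions $\G\to R$. It is spanned by the indicator functions $1_B$ of homogeneous bisections, and $1_B1_{B'}=1_{BB'}$.

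A compact open set of arrows of degree $0$ lies in $\{(z,0,w):\sigma^mz=\sigma^mw\}$ for some $m$. By row-finiteness it generates a compact open equivalence relation with finite classes. For such a relation, finitely many choices of arrows made on one class can be copied to nearby classes along bisections. By compactness, such choices can therefore be made in a locally constant way.

\subsection{Invariant measures}\label{secmeas}
A $\sigma$-finite measure on a Borel subset of $X$ is \emph{invariant} if it is preserved by the Borel partial bijections which move each point within its orbit. Ergodic measures are understood to be invariant and nonzero. We use the following standard facts (see \cite{KM}).
\begin{enumerate}
\item[(M1)] An invariant measure on a Borel set extends uniquely to the saturation of that set. A finite invariant measure is an integral of ergodic probability measures.
\item[(M2)] For an ergodic measure without atoms, each set of positive measure meets almost every orbit in an infinite set.
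\item[(M3)] For an invariant measure $\mu$, off an invariant null set, the orbit relation is an increasing union of Borel equivalence relations with finite classes $[z]_n$. We have $\int |E\cap[z]_n|/|[z]_n|\,d\mu(z)=\mu(E)$. If $\mu$ is an ergodic probability measure, then the integrand converges to $\mu(E)$ almost everywhere.
\end{enumerate}
The first assertion in (M3) is the theorem of Connes, Feldman and Weiss \cite{CFW}. It applies because the probability measures $\xi_z^L:=L^{-k}\sum_{m\in[0,L)^k}\delta_{\sigma^mz}$ satisfy $\|\xi^L_z-\xi^L_w\|_1\to0$ for $w\in[z]$, so that the relation is amenable. The last assertion is the reverse martingale theorem.

\subsection{Comparison of matrices}
Let $A$ be a ring with local units. For rectangular matrices $x,y$ over $A$, we write $y\precsim x$ if $y=axb$ for some matrices $a,b$ \cite{AGPS}, and $x\sim y$ if also $x\precsim y$. The equivalence classes form an ordered monoid $\CW(A)$ under the block sum $\oplus$ \cite{AABPV}. We have $x+x'\precsim x\oplus x'$, and $y\precsim x^{\oplus\ell}$ if and only if $y=\sum_{i=1}^\ell a_ixb_i$. We let $\ell(y,x)\in\N\cup\{\infty\}$ be the least such $\ell$.

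A \emph{dimension function} is an order-preserving monoid homomorphism $\psi:\CW(A)\to[0,\infty]$. With $\inf\emptyset=\infty$, we set
\[
\rho(y,x):=\inf\{t>0:\psi(y)\leq t\psi(x)\text{ for every dimension function }\psi\}.
\]
We say that $\CW(A)$ is \emph{almost unperforated} if $y^{\oplus(n+1)}\precsim x^{\oplus n}$ implies $y\precsim x$. It is \emph{almost divisible} if for all $x$ and $m\geq1$ there exists $x'$ with $x'^{\oplus m}\precsim x\precsim x'^{\oplus(m+1)}$.

\begin{lemma}[{\cite[Proposition~2.1]{OPR}}]\label{states}
Let $w,w'$ belong to a preordered abelian monoid in which every element is positive. Suppose that $w'\leq mw$ for some $m$, and that $f(w')<1$ for every additive order-preserving map $f$ into $[0,\infty]$ with $f(w)=1$. Then $(n+1)w'\leq nw$ for some $n\geq1$.
\end{lemma}

\begin{lemma}\label{reform}
We always have $\rho(y,x)\leq\ell(y,x)$, and if one side is finite then so is the other. The monoid $\CW(A)$ is almost unperforated if and only if \eqref{bound} holds whenever $\ell(y,x)<\infty$.
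\end{lemma}

\begin{proof}
The inequality is clear. Setting $\psi(u)=0$ when $\ell(u,x)<\infty$ and $\psi(u)=\infty$ otherwise defines a dimension function, so $\ell(y,x)=\infty$ implies $\rho(y,x)=\infty$. If $N>\rho(y,x)$, then Lemma~\ref{states} applies to $w=x^{\oplus N}$ and $w'=y$, and almost unperforation gives $\ell(y,x)\leq N$. Conversely, $y^{\oplus(n+1)}\precsim x^{\oplus n}$ gives $\rho(y,x)<1$, and then \eqref{bound} gives $y\precsim x$.
\end{proof}

\section{The comparison theorem}\label{secmain}

\begin{definition}
A row-finite $k$-graph $\L$ without sources is \emph{branching} if, for every saturated hereditary $H\subset\L^0$ and every $v\in\L^0\setminus H$, there exists $n\in\N^k$ with $|v(\L\setminus H)^n|\geq2$.
\end{definition}

\begin{theorem}[The comparison theorem]\label{main}
For a row-finite $k$-graph $\L$ without sources, the following are equivalent.
\begin{enumerate}
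\item[(a)] $\L$ is branching.
\item[(b)] For every ring $R$ with $1$, the monoid $\CW(\KP_R(\L))$ is almost unperforated. That is, all matrices $x,y$ over $\KP_R(\L)$ with $\ell(y,x)<\infty$ satisfy
\[
\rho(y,x)\leq \ell(y,x)\leq\lfloor\rho(y,x)\rfloor+1.
\]
\item[(c)] For every ring $R$ with $1$, the monoid $\CW(\KP_R(\L))$ is almost divisible.
\end{enumerate}
\end{theorem}

Here we translate (a) into a property of $\G$ and prove that it is necessary. Sufficiency is proved in \S\ref{secelements}.

\begin{lemma}\label{isolated}
$\L$ is branching if and only if every open subset of $X$ which meets an orbit meets it in an infinite set.
\end{lemma}

\begin{proof}
The second condition fails exactly when some $z$ is isolated in $[z]$. After shifting such a $z$, we have $v\L^\infty\cap[z]=\{z\}$ for $v=r(z)$. The set $H:=\{w:w\L^\infty\cap[z]=\emptyset\}$ is saturated and hereditary, and $v(\L\setminus H)^n=\{z(0,n)\}$ for all $n$.

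Conversely, suppose that every $v(\L\setminus H)^n$ is a singleton. These paths determine $z\in v\L^\infty$ with no vertex in $H$. Since $H$ is hereditary, no path in $[z]$ has a vertex in $H$. Hence $v\L^\infty\cap[z]=\{z\}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Suppose that $\L$ is not branching, and choose $z$ and a compact open $U$ with $U\cap[z]=\{z\}$. Then $f\mapsto\sum_{p\in P_z}f(z,p,z)$ is a homomorphism $1_U\KP_R(\L)1_U\to R$, and is a left inverse for $r\mapsto r1_U$. So matrices $x,y$ over $R$ satisfy $\ell(y1_U,x1_U)=\ell(y,x)$ and $\rho(y1_U,x1_U)\leq\rho(y,x)$. Thus (b) fails for the ring $R$ of Example~\ref{laurent}.

Next take $R=\QQ$. The rank in the infinite-path representation on the span of $[z]$ is a dimension function with values in $\N\cup\{\infty\}$, and it takes the value $1$ at $1_U$. So (c) fails for $x=1_U$ and $m=2$.
\end{proof}

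\begin{remark}
Conditions (b) and (c) are the algebraic versions of the two halves of Winter's notion of pureness \cite{W}. Condition (a) is analogous to the nowhere scatteredness of \cite{TV}.
\end{remark}

\section{Comparison of compact open sets}\label{secsets}

Fix a nonempty compact open $K\subset X$ and a finite set $\D$ of homogeneous bisections in $\G|_K$, and put $q:=2^{|\D|}$. Terms of an element of $\KP_R(\L)$ can cancel near periodic paths, so we record where this may happen. The \emph{type} of $z\in K$ is
\[
\tau(z):=\{D\in\D:z\in s(D)\text{ and }D\cdot z=z\}.
\]
For $J\subset\D$, the set $O_J:=\{z\in K:\tau(z)\subset J\}$ is open. Define
\begin{align*}
\Hh^+&:=\{\gamma\in\G|_K:\tau(r(\gamma))\subset\tau(s(\gamma))\},\\
\Hh_J&:=\{\gamma\in\G|_K:\tau(r(\gamma))\cap J=\tau(s(\gamma))\cap J\},\qquad \Hh:=\Hh_\D.
\end{align*}
Then $\Hh^+$ is closed under composition, each $\Hh_J$ is a groupoid, and
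\begin{equation}\label{union}
\Hh^+=\textstyle\bigcup_{J\subset\D}\big(\Hh_J\cap r^{-1}(O_J)\big).
\end{equation}
A set $U\subset K$ \emph{covers} $z$ if some arrow of $\Hh^+$ goes from $z$ into $U$, and is \emph{full} if it covers every point of $K$.

Let $\M$ be the set of Borel probability measures $\nu$ on $K$ with $\nu(s(B))\leq\nu(r(B))$ for every bisection $B\subset\Hh^+$. This set is weak$^*$ compact and may be empty. The inequality extends to Borel subsets of bisections, and so bisections in $\Hh$ preserve every $\nu\in\M$.

\begin{prop}\label{sets}
Suppose that $E,U\subset K$ are clopen, that $U$ is full, and that $2q\nu(E)<\nu(U)$ for all $\nu\in\M$. Then $E$ is a disjoint union of $2q$ sets, each of which is the source of a bisection in $\Hh^+$ with range in $U$.
\end{prop}

\begin{lemma}\label{open}
The sets $\Hh_J$ and $\Hh^+$ are open.
\end{lemma}

\begin{proof}
Fix $D\in\D$, an arrow $\gamma\in\G|_K$ from $z$ to $z'$, and a bisection $\Theta\ni\gamma$. If $D$ fixes neither $z$ nor $z'$, then the same holds for nearby arrows. If $D$ fixes both, then the arrows of $D\Theta$ and $\Theta D$ with source $z$ have the same range and degree, and so are equal. Thus $D\Theta$ and $\Theta D$ agree near $z$, and for $w$ near $z$ the bisection $D$ fixes $w$ if and only if it fixes $\Theta\cdot w$. Hence $\Hh_J$ is open, and so is $\Hh^+$ by \eqref{union}.
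\end{proof}

\begin{lemma}\label{hall}
Let $S$ be a compact open subset of an open subgroupoid $\Hh'$ of $\G$, and let $E=s(S)$ and $U=r(S)$. Suppose that $|S\cdot c|\geq2|c|$ for all finite $c\subset E$. Then $E$ is a disjoint union of two sets, each of which is the source of a bisection in $\Hh'$ with range in $U$.
\end{lemma}

\begin{proof}
We view a bisection $M\subset S$ as a matching between disjoint copies of $E$ and $U$. Form the directed graph with a forward arc for each arrow of $S$ and a backward arc for each arrow of $M$. An \emph{augmenting walk} goes from an unmatched point of $E$ to an unmatched point of $U$. We claim that for every $j$ there is an $M$ with no augmenting walk of length less than $j$.

Suppose that $M$ works for $j$. The augmenting walks of length $j$ repeat no vertex, and they form a compact space. So they are the union of finitely many compact open families, each consisting of pairwise disjoint walks. Go through these families in turn, and keep the walks which are disjoint from all those kept earlier. This gives a maximal disjoint family which is compact open. Exchanging the backward arrows on these walks for the forward ones gives a bisection $M'\subset S$.

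Let $h$ be the distance from the unmatched points of $E$ in the graph of $M$. Old arcs raise $h$ by at most $1$, the new backward arcs lower it, and $h\geq j$ at unmatched points of $U$. So an augmenting walk for $M'$ of length at most $j$ uses only old arcs, and is an augmenting walk for $M$ of length $j$. Each of its vertices is unmatched in $M'$ or is matched by an old arrow. It is therefore disjoint from our family, which contradicts maximality. So $M'$ works for $j+1$, and the claim follows.

Put $S_L:=S(S^{-1}S)^{L-1}$. Since $|d(S_L)|$ grows polynomially, we can fix $L$ such that $Q:=|d(S_L)|$ satisfies $Q^2\leq2^L$. Take $M$ with no augmenting walk of length less than $2L$. It remains to move $E':=E\setminus s(M)$ into $U$. For finite $c\subset E'$, let $c_0:=c$ and $c_{j+1}:=M^{-1}\cdot(S\cdot c_j)$. For $j<L$ we have $S\cdot c_j\subset r(M)$, so $|c_{j+1}|\geq2|c_j|$. Therefore $|S_L\cdot c|\geq Q^2|c|$.

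The arrows of degree $0$ in $S_L^{-1}S_L$ with both ends in $E'$ generate a compact open equivalence relation on $E'$. For each class $c$ there exists $p\in d(S_L)$ such that the arrows of degree $p$ in $S_Lc$ have at least $Q|c|$ different ranges. Allot $Q$ of these ranges to each point of $c$. Different classes with the same $p$ have disjoint sets of ranges, by the definition of the relation. Making these choices locally constant gives a clopen partition $E'=\bigsqcup_pE_p$ and, for each $p$, bisections $\Theta_{p,1},\dots,\Theta_{p,Q}\subset\Hh'$ of degree $p$ with source $E_p$ and disjoint ranges in $U$.

The sets $\Theta_{p,i}\Theta_{p,1}^{-1}$ have degree $0$, so they generate a compact open equivalence relation on $U$ inside $\Hh'$. Each of its classes $c'$ satisfies $|c'\cap r(\Theta_{p,1})|\leq|c'|/Q$. As there are $Q$ values of $p$, the sets $r(\Theta_{p,1})$ can be moved within this relation to disjoint subsets of $U$.
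\end{proof}

\begin{proof}[Proof of Proposition~\ref{sets}]
For locally constant $f,f':K\to\N$, write $f\preceq f'$ if there is a locally constant, compactly supported $\phi:\Hh^+\to\N$ such that
\[
\sum_{s(\gamma)=z}\phi(\gamma)=f(z)\quad\text{and}\quad\sum_{r(\gamma)=z}\phi(\gamma)\leq f'(z)\qquad(z\in K).
\]
This says that $\{(z,i):1\leq i\leq f(z)\}$ can be injected into the corresponding set for $f'$ using finitely many bisections in $\Hh^+$, so $\preceq$ is a preorder. Fullness, Lemma~\ref{open} and compactness give $1_K\preceq m1_U$ for some $m$. Hence an additive order-preserving map which is $1$ at $1_U$ is integration against a multiple of some $\nu\in\M$. By Lemma~\ref{states}, there is a function $\phi$ which shows that $2q(n+1)1_E\preceq n1_U$ for some $n\geq1$.

Use \eqref{union} to partition $\supp\phi$ into compact open sets $S_J\subset\Hh_J\cap r^{-1}(O_J)$. Then partition $E$ into clopen sets $E_J$ such that $\phi$ has total weight at least $2n$ on $S_Jz$ for each $z\in E_J$. Every point receives weight at most $n$, so $|S_J\cdot c|\geq2|c|$ for finite $c\subset E_J$. Apply Lemma~\ref{hall} to $S_JE_J\subset\Hh_J$. The resulting bisections have range in $U\cap O_J$, and hence lie in $\Hh^+$.
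\end{proof}

The measures in $\M$ need not be invariant, but the next lemma lets us control translates of small sets.

\begin{lemma}\label{translate}
Let $F$ be a finite set of homogeneous bisections in $\G|_K$. There is a finite set $\D'\supset\D$ of such bisections, with associated set of measures $\M'$, such that $\nu(B\cdot E)\leq\sup_{\nu'\in\M'}\nu'(E)$ for all $\nu\in\M$, $B\in F$ and clopen $E\subset K$.
\end{lemma}

\begin{proof}
Add to $\D$ the sets $K\setminus s(B)$ and $B^{-1}DB$ for $B\in F$ and $D\in\D$. Suppose that $\gamma$ belongs to the set $\Hh^+$ defined by $\D'$ and that $s(\gamma)\in s(B)$. Then $r(\gamma)\in s(B)$, and $B\gamma B^{-1}$ belongs to the set $\Hh^+$ defined by $\D$. So the measure $E\mapsto\nu(B\cdot E)$ satisfies the inequalities defining $\M'$, and it has mass at most $1$.
\end{proof}

\begin{remark}
The augmentation in Lemma~\ref{hall} is that of Hopcroft and Karp \cite{HK}, carried out locally as in \cite{EL}. The expansion estimate is adapted from Lyons and Nazarov \cite{LN}. Downarowicz and Zhang \cite{DZ} played a similar estimate against subexponential growth. Our groupoids can have exponential growth, and only the set of degrees grows slowly.
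\end{remark}

\section{Tilings}\label{sectiles}

In this section $\L$ is branching, and we keep the notation of \S\ref{secsets}. We also fix $N\geq1$ and a finite set $F$ of homogeneous bisections in $\G|_K$ which contains $K$ and is closed under inverses. We write $F^j$ for the set of $j$-fold products and $F\cdot E:=\bigcup_{B\in F}B\cdot E$. Points $z,z'$ are \emph{adjacent} if $z'\in F\cdot z$. For $T\subset Y\subset K$, the set $\partial_YT$ consists of both members of every adjacent pair with one member in $T$ and the other in $Y\setminus T$.

\begin{prop}\label{tiling}
For every $\eta>0$ there are clopen sets $\Omega\subset U\subset K$ and bisections $V_1=U,V_2,\dots,V_N\subset\Hh$, with source $U$ and disjoint ranges, such that
\begin{equation}\label{commute}
BV_i\Omega=V_iB\Omega\qquad(B\in F,\ 1\leq i\leq N),
\end{equation}
and $\nu\big(\bigcup_iV_i\cdot\Omega\big)>1-\eta$ for all $\nu\in\M$.
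\end{prop}

Fix $\ep\in(0,1)$ with $(4N+1)\ep<\eta$. An invariant measure can be finite on some of the sets $O_J$ and infinite on others. We first set aside a small set which contains the interface between the two.

\begin{lemma}\label{interface}
There is an open set $Z\subset K$, with $\nu(Z)<\ep$ for all $\nu\in\M$, which has the following property. If $\mu$ is an ergodic measure on $K$ without atoms and $O:=\bigcup\{O_J:\mu(O_J)<\infty\}$, then $F^2\cdot O\subset O\cup Z$ up to a $\mu$-null set.
\end{lemma}

\begin{proof}
Fix an integer $h>q/\ep$ and $J\subset\D$. List the countably many $h$-tuples of bisections in $\Hh^+$ which have disjoint ranges and a common source inside $F^2\cdot O_J$. For each tuple in turn, select those points of its source which have not yet been selected and whose $h$ images avoid the images of all points selected earlier. At each stage we select a clopen set. Let $Z_J$ be the open set of selected points, and let $I_J$ be the set of their images. Then $h\nu(Z_J)\leq\nu(I_J)\leq1$, so $Z:=\bigcup_JZ_J$ satisfies $\nu(Z)<\ep$.

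If $z\in F^2\cdot O_J\setminus Z_J$, then $[z]\cap O_{\tau(z)}\setminus I_J$ has fewer than $h$ points, since otherwise some tuple would have selected $z$. Now suppose that $\mu(O_J)<\infty$. Then $\mu(I_J)=h\mu(Z_J)<\infty$. By (M2), whenever $\mu(O_{J'})=\infty$, almost every orbit meets $O_{J'}\setminus I_J$ in an infinite set. So almost every $z\in F^2\cdot O_J\setminus Z_J$ has $\mu(O_{\tau(z)})<\infty$, and hence lies in $O$.
\end{proof}

Let $c\subset K$ be a nonempty finite subset of an orbit. Enumerate it as $z_1,\dots,z_h$ and choose arrows $\gamma_j$ from $z_1$ to $z_j$. Record $\tau(z_j)$ and $d(\gamma_j)$, and record for all $B\in F$ and $j,j'$ whether $z_j\in s(B)$ and whether $B\cdot z_j=z_{j'}$. We call this record a \emph{shape} of $c$. There are only countably many shapes.

\begin{lemma}\label{folner}
Suppose that $Y\subset K$ is closed and that $\nu(Y)>0$ for some $\nu\in\M$. Then there are disjoint nonempty finite sets $c_1,\dots,c_N\subset Y$, lying in one orbit and having a common shape, such that each $c=c_i$ satisfies
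\begin{equation}\label{thin}
|\partial_Yc\setminus Z|\leq\ep\,|\{u'\in c:\tau(u')=\tau(u)\}|\quad\text{for all }u\in\partial_Yc\setminus Z.
\end{equation}
\end{lemma}

\begin{proof}
Choose $J$ with $\nu(Y\cap\tau^{-1}(J))>0$. The restriction of $\nu$ to $\tau^{-1}(J)$ is invariant, and we extend it to the saturation. Every arrow from $\tau^{-1}(J)$ to $O_J$ lies in $\Hh^+$, so on $O_J$ the extension is dominated by $\nu$, and hence is finite. By (M1) there is an ergodic measure $\mu$ on $K$ with $\mu(O_J)<\infty$ and $\mu(Y\cap O_J)>0$. An atom of $\mu$ would give an orbit meeting $O_J$ in a nonempty finite set. So $\mu$ has no atoms, by Lemma~\ref{isolated}.

Let $O$ be as in Lemma~\ref{interface} and put $Y':=Y\cap F\cdot O$. Then $0<\mu(Y')<\infty$. After discarding an invariant null set, we may assume that $F^2\cdot O\subset O\cup Z$, and that each type which occurs in $Y'$ does so on a set of positive measure. Apply (M3) on $Y'$, and let $E_n$ be the set of $z\in Y'$ which are adjacent to a point of $Y'\setminus[z]_n$. Then $\mu(E_n)\to0$.

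Let $c=[z]_n$ and $u\in\partial_Yc\setminus Z$. Since $u\in F^2\cdot O$, we have $u\in O$. So both members of the adjacent pair containing $u$ lie in $Y'$. Thus $u\in Y'$, and $|\partial_Yc\setminus Z|\leq|F|\,|E_n\cap c|$. By (M3), $|E_n\cap[z]_n|/|[z]_n|$ tends to $0$ in measure. On the other hand, for each type occurring in $Y'$, the proportion of $[z]_n$ having that type tends almost everywhere to a positive constant. So for some $n$ the union of the classes satisfying \eqref{thin} has positive measure. The same is true of those among them which have some fixed shape. By (M2), one orbit contains infinitely many of these.
\end{proof}

A \emph{block} is a family of bisections $V_1=T_1,V_2,\dots,V_N\subset\Hh$, with source $T_1$ and disjoint ranges $T_i$, such that $BV_iz=V_iBz$ whenever $B\in F$, $z\in T_1$ and $F\cdot z\subset T_1$. Its \emph{support} is $T:=\bigcup_iT_i$. The block is \emph{admissible} in a clopen set $Y$ if $T\subset Y$ and
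\[
\nu\big(\textstyle\bigcup_i\partial_YT_i\setminus Z\big)\leq3\ep\,\nu(T)\quad\text{for all }\nu\in\M.
\]

\begin{lemma}\label{thicken}
Let $Y_0\supset Y_1\supset\cdots$ be clopen subsets of $K$ whose intersection $Y$ has positive measure for some member of $\M$. Then there are a compact open $\Sigma\subset\G|_K$ and $z_0\in s(\Sigma)$ such that $\Sigma\cdot z_0\subset Y$ and, for all large $l$, some admissible block in $Y_l$ has support
\begin{equation}\label{support}
\textstyle\bigcup\{\Sigma\cdot w:w\in s(\Sigma),\ \Sigma\cdot w\subset Y_l\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $c_i=\{z_{i1},\dots,z_{ih}\}$ from Lemma~\ref{folner}, enumerated according to the common shape. Put $z_0:=z_{11}$ and $\Phi:=F\cdot\bigcup_ic_i$. For $u\in\Phi$, choose an arrow $\gamma_u$ from $z_0$ to $u$. The common shape allows us to make $d(\gamma_{z_{ij}})-d(\gamma_{z_{ij'}})$ independent of $i$. For $u\in\bigcup_ic_i$ and $B\in F$ with $u\in s(B)$, let
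\[
p(B,u):=d(B)+d(\gamma_u)-d(\gamma_{B\cdot u})\in P_{z_0}.
\]
If $B\cdot z_{1j}\in c_1$, then $p(B,z_{ij})$ is independent of $i$.

Identify $P_{z_0}$ with $\Z^e$, where $e\geq0$, and write $Q_t:=\{-t,\dots,t\}^e$. Choose $\kappa\geq1$ such that $Q_\kappa$ contains every $p(B,u)$. Then choose $L>\kappa$ such that $t_0:=2(L-\kappa)+1$ satisfies $(1+1/t_0)^{4e\kappa}\leq1+\ep$.

In $\G|_K$, choose bisections $C_u\ni\gamma_u$ and $D_p\ni(z_0,p,z_0)$, with $D_0=K$. By Lemma~\ref{open}, a small enough compact open neighbourhood $W_0$ of $z_0$ lies in $s(C_uD_p)$ for all $u\in\Phi$ and $p\in Q_\kappa$, and has these properties.
\begin{enumerate}
\item[(i)] The sets $C_u\cdot W_0$ are disjoint, and each is contained in or disjoint from $s(B)$ for every $B\in F$. If $u\in Z$, then $C_u\cdot W_0\subset Z$. If $u\notin Y$, then $C_u\cdot W_0$ misses $Y_l$ for large $l$.
\item[(ii)] $BC_uW_0=C_{B\cdot u}D_{p(B,u)}W_0$ whenever $p(B,u)$ is defined.
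\item[(iii)] $C_{u'}D_pW_0C_u^{-1}\subset\Hh$ whenever $\tau(u)=\tau(u')$ and $p\in Q_1$.
\end{enumerate}
Next choose a compact open neighbourhood $W$ of $z_0$ such that, for $p,p'\in Q_{5L}$, we have $W\subset s(D_p)$, $D_p\cdot W\subset W_0$ and $D_pD_{p'}W=D_{p+p'}W$. Set
\[
\Sigma:=\textstyle\bigcup\{C_{z_{ij}}D_pW:i\leq N,\ j\leq h,\ p\in Q_L\}.
\]
Then $\Sigma\cdot z_0=\bigcup_ic_i\subset Y$. Fix $l$ large enough for (i), and put
\[
W':=\{w\in W:\Sigma\cdot w\subset Y_l\},\quad W'_t:=\bigcup_{p\in Q_t}D_p\cdot W',\quad V_i:=\bigcup_jC_{z_{ij}}W'_LC_{z_{1j}}^{-1}.
\]
By (i) and (iii), the $V_i$ are bisections in $\Hh$ with source $T_1$ and disjoint ranges $T_i=\bigcup_{u\in c_i}C_u\cdot W'_L$. The union of these ranges is \eqref{support}.

To see that we have a block, let $z=C_{z_{1j}}\cdot w$, where $w\in W'_L$ and $F\cdot z\subset T_1$, and let $B\in F$. If $z_{1j}\notin s(B)$, then $BV_iz$ and $V_iBz$ are both empty. Otherwise (i) and (ii) force $B\cdot z_{1j}=z_{1j'}$ for some $j'$, and $D_p\cdot w\in W'_L$ for $p=p(B,z_{1j})$. Then $BV_iz$ and $V_iBz$ both equal $C_{z_{ij'}}D_pC_{z_{1j}}^{-1}z$.

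It remains to check admissibility. Let $\nu\in\M$, and put $\nu_u(E):=\nu(C_u\cdot E)$ for $E\subset W_0$. By (iii), $\nu_u$ depends only on $\tau(u)$, and it is preserved by $D_p$ for $p\in Q_1$. We can pass from $Q_{L-\kappa}$ to $Q_{L+\kappa}$ by adding $4e\kappa$ layers, each to one face of a box $Q$. When we add a layer in the direction $g$, let $E$ be the set of points which are added to $\bigcup_{p\in Q}D_p\cdot W'$. The sets $D_{-jg}\cdot E$ for $1\leq j\leq t_0$ lie in the old union. So they miss $E$, and hence are pairwise disjoint. Each layer therefore multiplies the measure by at most $1+1/t_0$, and
\begin{equation}\label{box}
\nu_u(W'_{L+\kappa})\leq(1+\ep)\nu_u(W'_{L-\kappa}).
\end{equation}

Suppose that $C_u\cdot w\in T_i$ is adjacent to a point of $Y_l\setminus T_i$. By (ii) that point is $C_{u'}D_p\cdot w$, where $u'\in F\cdot u$ and $p\in Q_\kappa$, and by (i) we have $u'\in Y$. If $u'\notin c_i$, then $u,u'\in\partial_Yc_i$. If $u'\in c_i$, then $D_p\cdot w\notin W'_L$, and so $w\notin W'_{L-\kappa}$. Thus
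\[
\partial_{Y_l}T_i\setminus Z\subset\bigcup_{u\in\partial_Yc_i\setminus Z}C_u\cdot W'_{L+\kappa}\ \cup\ \bigcup_{u\in c_i}C_u\cdot(W'_{L+\kappa}\setminus W'_{L-\kappa}).
\]
For $u\in\partial_Yc_i\setminus Z$, the estimate \eqref{thin} gives $\nu_u(W'_L)\leq\ep\nu(T_i)/|\partial_Yc_i\setminus Z|$. By \eqref{box}, the first union therefore has measure at most $2\ep\nu(T_i)$, and the second has measure at most $\ep\nu(T_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tiling}]
List the compact open subsets of $\G|_K$ as $\Sigma_0,\Sigma_1,\dots$, with each occurring infinitely often. Put $Y_0:=K$. If the set \eqref{support} for $\Sigma=\Sigma_l$ is the support of an admissible block in $Y_l$, choose such a block and remove its support from $Y_l$ to get $Y_{l+1}$. Otherwise put $Y_{l+1}:=Y_l$.

The set $Y:=\bigcap_lY_l$ is null for every $\nu\in\M$. Indeed, Lemma~\ref{thicken} would otherwise give a nonempty set $\Sigma\cdot z_0\subset Y$ which is removed at some stage. The functions $\nu\mapsto\nu(Y_l)$ are continuous on $\M$, so Dini's theorem gives $l_0$ with $\nu(Y_{l_0})<\ep$ for all $\nu\in\M$.

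Let $V_i$ be the union of the $i$th bisections of the blocks chosen before stage $l_0$, and let $U:=V_1$. Let $\Omega$ consist of those $z\in U$ for which $F\cdot z$ lies in the set $T_1$ containing $z$. Then \eqref{commute} holds. A point $z\in U\setminus\Omega$ is adjacent to a point outside its set $T_1$. At the first stage $l$ at which either of these two points is removed, $z$ belongs to one of the sets $\partial_{Y_l}T_i$. The supports are disjoint, so admissibility gives $\nu(U\setminus\Omega)\leq\nu(Z)+3\ep<4\ep$. Since the $V_i$ preserve $\nu$, the complement of $\bigcup_iV_i\cdot\Omega$ has measure less than $(4N+1)\ep$.
\end{proof}

\section{Comparison of elements}\label{secelements}

Let $\L$ be branching, and let $K$ and $F$ be as in \S\ref{sectiles}. Suppose that $x\in A:=\KP_R(\L)$ lies in the $R$-span of $\{1_B:B\in F\}$, and that $\D$ contains
\[
\D_F:=F^2\cup\{K\setminus s(B):B\in F\}.
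\]
Sets $E,E'\subset K$ are \emph{separated} if $F\cdot E$ and $F\cdot E'$ are disjoint. For pairwise separated clopen sets $E_j$ we have $1_{F\cdot E_i}x1_{E_j}=\delta_{ij}x1_{E_j}$, and hence
\begin{equation}\label{sep}
x1_{E_1}\oplus\dots\oplus x1_{E_m}\precsim x.
\end{equation}
A bisection $\Theta\subset\G|_K$ is \emph{exact} if $x1_{s(\Theta)}\in Ax1_\Theta$, in which case $x1_{s(\Theta)}\precsim x1_{r(\Theta)}$. A bisection contained in an exact one is exact. So is a finite union $\Theta$ of exact bisections $\Theta_j$ with disjoint sources and pairwise separated ranges, because $x1_{\Theta_j}=1_{F\cdot r(\Theta_j)}x1_\Theta$.

\begin{lemma}\label{exact}
Every arrow of $\Hh^+$ lies in an exact bisection. Every bisection $\Theta\subset\Hh^+$ satisfies $x1_{s(\Theta)}\precsim(x1_{r(\Theta)})^{\oplus|F|^2}$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Hh^+$ go from $z$ to $z'$. For $B\in F$, both $s(B)$ and $K\setminus s(B)$ belong to $\D$, so $z\in s(B)$ if and only if $z'\in s(B)$. For such $B$, let $\alpha_B:=(Bz)\gamma^{-1}(Bz')^{-1}$. This arrow goes from $B\cdot z'$ to $B\cdot z$ and has degree $-d(\gamma)$. If $B\cdot z'=B'\cdot z'$, then $B^{-1}B'\in\tau(z')\subset\tau(z)$, so $B\cdot z=B'\cdot z$ and $\alpha_B=\alpha_{B'}$. Thus distinct arrows $\alpha_B$ have distinct sources, and they all lie in a compact open set $\Xi$ on which $s$ is injective. For a small enough bisection $\Theta\ni\gamma$ we have $\Xi B\Theta=Bs(\Theta)$ for all $B\in F$. Then $1_\Xi x1_\Theta=x1_{s(\Theta)}$.

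Now partition a given bisection $\Theta\subset\Hh^+$ into exact bisections $\Theta_1,\dots,\Theta_m$. For $j=1,\dots,m$ in turn, give each $z\in r(\Theta_j)$ the first colour which is not used on $F^2\cdot z\cap\bigcup_{i<j}r(\Theta_i)$. This colouring is locally constant and uses at most $|F|^2$ colours. The parts of different sets $r(\Theta_j)$ having a given colour are separated. So $\Theta$ is a disjoint union of $|F|^2$ exact bisections.
\end{proof}

The set $\Omega$ in Proposition~\ref{tiling} need not be full, and can even be empty if $\M$ is. The next lemma supplies a small full set.

\begin{lemma}\label{reserve}
For every $N'\geq1$ there are a full clopen set $W\subset K$ and exact bisections $\Theta_1=W,\Theta_2,\dots,\Theta_{N'}\subset\Hh$ with source $W$ and pairwise separated ranges. In particular, $\nu(r(\Theta_i))\leq1/N'$ for all $\nu\in\M$.
\end{lemma}

\begin{proof}
Fix $z\in K$, and let $J_1,\dots,J_h$ be the minimal types occurring in $[z]\cap K$. By Lemma~\ref{isolated} each set $[z]\cap O_{J_t}$ is infinite, and by minimality all its points have type $J_t$. So we can choose pairwise separated points $z_{ti}\in[z]$ of type $J_t$, for $t\leq h$ and $i\leq N'$. The set $\{z_{11},\dots,z_{h1}\}$ covers every point of $[z]\cap K$.

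Choose bisections $C_{ti}\subset\G|_K$ taking $z$ to $z_{ti}$. For a compact open neighbourhood $W_z$ of $z$, put $\Theta_{ti}:=C_{ti}W_zC_{t1}^{-1}$. By Lemmas~\ref{open} and~\ref{exact}, we can take $W_z$ so small that the $\Theta_{ti}$ are exact, lie in $\Hh$, have pairwise separated ranges, and satisfy
\begin{equation}\label{cover}
\textstyle\bigcup_ts(\Theta_{t1})\text{ covers every point of }W_z\cup F^2\cdot\bigcup_{t,i}r(\Theta_{ti}).
\end{equation}

Cover $K$ by finitely many sets $W_z$, and treat the corresponding families $(\Theta_{ti})$ in turn. At each stage, let $I$ be the union of the ranges of the bisections kept so far. For each $t$, keep the restrictions of $\Theta_{t1},\dots,\Theta_{tN'}$ to the points $w$ such that no $\Theta_{ti}\cdot w$ lies in $F^2\cdot I$.

We claim by induction that the sources kept so far cover $F^2\cdot I$. If this holds before a stage, then every point $w$ rejected at that stage is already covered, because $\Theta_{ti}\subset\Hh^+$. So after the stage all of $\bigcup_ts(\Theta_{t1})$ is covered. By \eqref{cover} the claim persists, and $W_z$ is covered too. Finally, let $\Theta_i$ be the union of the kept bisections with second index $i$. All the kept ranges are pairwise separated, so the $\Theta_i$ are exact bisections. Their common source is full.
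\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Suppose that $y^{\oplus(n+1)}=ax^{\oplus n}b$ with $n\geq1$; for (c) we take $y$, $a$ and $b$ to be $0$. Padding with zeros and replacing $R$ by a matrix ring, we may assume that $x,y\in A$. Choose $K$ and $F$ such that $x$, $y$ and the entries of $a$ and $b$ lie in the $R$-span of $\{1_B:B\in F\}$. For clopen $E\subset K$ we have $b1_E=1_{F\cdot E}b1_E$, and therefore
\begin{equation}\label{local}
(y1_E)^{\oplus(n+1)}\precsim(x1_{F\cdot E})^{\oplus n}.
\end{equation}
Take $\D=\D_F$ and $h:=2q|F|^2$. Let $m\geq1$ and $N:=mh$, and choose $\theta>0$ with $2q\theta<(1-\theta)/N$.

Let $\D'$ be given by Lemma~\ref{translate} for $F^4$. Apply Proposition~\ref{tiling} and Lemma~\ref{reserve} with $\D'$ in place of $\D$, with $\eta$ small and $N'\geq N$ large. Since $\D\subset\D'$, the resulting $V_i$ lie in $\Hh$ and $W$ is full for $\D$ as well. Write $V:=\bigcup_iV_i$ and
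\[
E_0:=(K\setminus V\cdot\Omega)\cup r(\Theta_1)\cup\dots\cup r(\Theta_N).
\]
By Lemma~\ref{translate}, every $\nu\in\M$ satisfies $\nu(F^4\cdot E_0)\leq|F|^4(\eta+N/N')$. We choose $\eta$ and $N'$ to make this less than $\theta/(N+1)$.

For $j=2,3,4$, put
\[
\Omega_j:=\{z\in U:V_i\cdot z\notin F^j\cdot E_0\text{ for all }i\}\subset\Omega.
\]
By \eqref{commute}, we have $F\cdot(V_i\cdot\Omega_{j+1})\subset V_i\cdot\Omega_j$ for $j=2,3$. Let $E:=K\setminus V\cdot\Omega_4$. The $V_i$ preserve each $\nu\in\M$, so $\nu(U\setminus\Omega_4)\leq\nu(F^4\cdot E_0)$. Hence $\nu(E)<\theta$ and $\nu(\Omega_2)>(1-\theta)/N$. Proposition~\ref{sets} therefore applies to $E$ and the full set $\Omega_2\cup W$. Together with Lemma~\ref{exact}, it gives
\begin{equation}\label{error}
x1_E\precsim u^{\oplus h},\qquad\text{where }u:=x1_{\Omega_2}\oplus x1_W.
\end{equation}

For $f\in\{x,y\}$, the relation \eqref{commute} gives $f1_{\Omega_j}\in1_UA1_U$ and
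\begin{equation}\label{copies}
f1_{V\cdot\Omega_j}=\textstyle\sum_i1_{V_i}(f1_{\Omega_j})1_{V_i^{-1}}\sim(f1_{\Omega_j})^{\oplus N}.
\end{equation}
The sets $V\cdot\Omega_2,r(\Theta_1),\dots,r(\Theta_N)$ are pairwise separated, and the $\Theta_i$ are exact. So \eqref{sep} and \eqref{copies} give $u^{\oplus N}\precsim x$. On the other hand, $x=x1_{V\cdot\Omega_4}+x1_E\precsim u^{\oplus(N+h)}$ by \eqref{error} and \eqref{copies}. Thus $x':=u^{\oplus h}$ satisfies $x'^{\oplus m}\precsim x\precsim x'^{\oplus(m+1)}$, which proves (c).

For (b), take $m=n(n+1)$. Since $F\cdot\Omega_3\subset\Omega_2$, the relations \eqref{copies} and \eqref{local} give
\[
y1_{V\cdot\Omega_3}\sim(y1_{\Omega_3})^{\oplus n(n+1)h}\precsim(x1_{\Omega_2})^{\oplus n^2h}\precsim u^{\oplus n^2h}.
\]
Since $F\cdot(K\setminus V\cdot\Omega_3)\subset E$, the relations \eqref{local} and \eqref{error} give
\[
y1_{K\setminus V\cdot\Omega_3}\precsim(x1_E)^{\oplus n}\precsim u^{\oplus nh}.
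\]
Adding these, we obtain $y\precsim u^{\oplus(n^2+n)h}=u^{\oplus N}\precsim x$.
\end{proof}

\begin{remark}
The idea of dividing an inequality by means of approximately central matrices comes from $C^*$-algebra theory \cite{Ro,HO}, and tilings have been used to build such matrices for free actions \cite{Ke,KS}. The types are our device for handling isotropy and nongraded ideals.
\end{remark}

\section{Simplicity}\label{secsimple}

We now sharpen the simplicity theorem of \cite{ACHR}. No branching hypothesis is needed here. A dimension function is \emph{finite} if it never takes the value $\infty$.

\begin{theorem}\label{simple}
Let $\L$ be an aperiodic and cofinal row-finite $k$-graph without sources, and let $\Bbbk$ be a field. Let $x\neq0$ and $y$ be matrices over $\KP_\Bbbk(\L)$, and let $N\geq1$. If $\psi(y)<N\psi(x)$ for every nonzero finite dimension function $\psi$, then
\[
y=a_1xb_1+\dots+a_Nxb_N
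\]
for some matrices $a_i,b_i$. Moreover \eqref{bound} holds, and $\rho(y,x)$ is the supremum of $\psi(y)/\psi(x)$ over these $\psi$, with $\sup\emptyset=0$.
\end{theorem}

\begin{proof}
The algebra $A:=\KP_\Bbbk(\L)$ is simple \cite[Theorem~6.1]{ACHR}. So a dimension function is either zero, or infinite on all nonzero matrices, or finite and positive on all nonzero matrices. This gives the formula for $\rho$. By Lemmas~\ref{states} and~\ref{reform}, it remains to show that $\CW(A)$ is almost unperforated. If $\L$ is branching, this is Theorem~\ref{main}.

Suppose that $\L$ is not branching. The only proper saturated hereditary set is empty, so $v\L^\infty=\{z\}$ for some $v$ and $z$. Cofinality gives $X=[z]$, which is then discrete, and aperiodicity at $v$ gives $P_z=0$. So $A$ is the algebra of finitely supported $X\times X$ matrices over $\Bbbk$. There $y\precsim x$ if and only if $\rank y\leq\rank x$.
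\end{proof}

To apply the theorem one needs to know the finite dimension functions. Let $c$ be a finite subset of $[z]$, and choose arrows $\gamma_u$ from $z$ to the points $u\in c$. For a matrix $x$ over $\KP_R(\L)$, let $x[c]$ be the matrix over the Laurent polynomial ring $R[P_z]$ with blocks
\[
x[c]_{u',u}:=\sum_{p\in P_z}x\big(\gamma_{u'}(z,p,z)\gamma_u^{-1}\big)t^p\qquad(u,u'\in c).
\]
Its class in $\CW(R[P_z])$ does not depend on the choices.

Let $\mu$ be an invariant Radon measure on $X$. Such measures correspond to graph traces, that is, to functions $g:\L^0\to[0,\infty)$ with $g(v)=\sum_{\lambda\in v\L^n}g(s(\lambda))$ for all $v$ and $n$, through $\mu(\lambda\L^\infty)=g(s(\lambda))$. A \emph{local dimension function} $\delta$ assigns, to each subgroup $P\leq\Z^k$ and each matrix $f$ over $R[P]$, an invariant measurable function $z\mapsto\delta_z(f)\in[0,\infty)$ on $X_P:=\{z:P_z=P\}$. We require that $\delta_z(1)=1$, and that each instance of additivity and monotonicity holds $\mu$-almost everywhere.

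\begin{prop}\label{formula}
The finite dimension functions on $\KP_R(\L)$ are exactly the functions
\begin{equation}\label{integral}
\psi_{\mu,\delta}(x)=\lim_{n\to\infty}\int_X\frac{\delta_z\big(x[[z]_n]\big)}{|[z]_n|}\,d\mu(z),
\end{equation}
where $\mu$ and $\delta$ are as above and the classes $[z]_n$ are as in \textnormal{(M3)}.
\end{prop}

\begin{proof}
Write $I_n(x)$ for the integral, and suppose that $x$ has $m$ columns. Choose $K$ and $F$ as in \S\ref{secelements} for the entries of the matrices under consideration. Then $e_n:=\mu\{u\in K:F^3\cdot u\not\subset[u]_n\}$ tends to $0$. Changing one column of a matrix changes $\delta_z$ by at most $1$. For $n'\geq n$, we compare $x[[z]_{n'}]$ with the block sum over the classes $[u]_n\subset[z]_{n'}$, and find $|I_{n'}(x)-I_n(x)|\leq me_n$. So the limit exists, and it is finite and additive. The matrices $(axb)[c]$ and $a[c]x[c]b[c]$ agree in the columns indexed by those $u$ with $F^3\cdot u\subset c$. Hence the limit is monotone.

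Conversely, let $\psi$ be a finite dimension function. Then $\mu(U):=\psi(1_U)$ extends to an invariant Radon measure. Let $\mathcal B$ be the convolution ring of Borel functions $\G\to R$ with finite range and relatively compact support. For a matrix $f$ over $\mathcal B$ with $m$ columns, put $\|f\|:=m\mu(s(\supp f))$. On matrices over $\KP_R(\L)$ we have $\psi(f)\leq\|f\|$, and so $|\psi(f)-\psi(f')|\leq\|f-f'\|$. By regularity of $\mu$, each element of $\mathcal B$ is a $\|\cdot\|$-limit of elements of $\KP_R(\L)$ supported in a fixed compact set. By invariance of $\mu$, products of such approximations converge to the product. So $\psi$ extends continuously to a dimension function on $\mathcal B$.

For a matrix $f=\sum f_pt^p$ over $R[P]$ and a Borel set $E\subset X_P$, define $f_E(z,p,z):=f_p$ for $z\in E$, and $f_E:=0$ elsewhere. The set $X_P$ is a countable union of sets $E$ for which $f_E$ has entries in $\mathcal B$. On such sets, $E\mapsto\psi(f_E)$ is additive, invariant, and dominated by a multiple of $\mu$. It therefore has an invariant density $\delta_z(f)$. Since $f\mapsto f_E$ preserves products and block sums, $\delta$ is a local dimension function.

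Let $x_n$ be the restriction of $x$ to the arrows $\gamma$ with $r(\gamma)\in[s(\gamma)]_n$, so that $\|x-x_n\|\to0$. Divide the classes $c=[z]_n$ into countably many Borel families, with transversals $E_j$, such that on the $j$th family $x[c]$ is a fixed matrix $f_j$ and the arrows involved lie in a compact set. The part of $x_n$ on that family is equivalent to $(f_j)_{E_j}$. These parts are orthogonal, and their partial sums converge to $x_n$. Thus $\psi(x_n)=\sum_j\int_{E_j}\delta_z(f_j)\,d\mu=I_n(x)$, and \eqref{integral} follows.
\end{proof}

Over a field, the only dimension function with value $1$ at $1$ is the rank. When $P_z=0$, the matrix $x[c]$ is a finite submatrix of $x$ in the infinite-path representation. So if $P_z=0$ almost everywhere, then \eqref{integral} is an average $\rk_\mu(x)$ of ordinary ranks, and we obtain:

\begin{cor}\label{ranks}
In the situation of Theorem~\ref{simple}, suppose that $\{z:P_z\neq0\}$ is null for every invariant Radon measure. If $\rk_\mu(y)<N\rk_\mu(x)$ for every nonzero invariant Radon measure $\mu$, then $\ell(y,x)\leq N$.
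\end{cor}

\begin{remark}
Ara and Claramunt \cite{AC} showed that a suitable ergodic measure determines a unique Sylvester rank function on an algebraic crossed product by $\Z$. Proposition~\ref{formula} rests on the same idea of approximating by matrix algebras in a rank metric. We include it only as a way of computing $\rho$.
\end{remark}

\section{Examples and applications}\label{secex}

Our first example shows that, without branching, $\ell-\rho$ can be arbitrarily large even over a field.

\begin{example}\label{laurent}
Let $R=\QQ[t_1^{\pm1},t_2^{\pm1}]$, which is $\KP_\QQ(\N^2)$ \cite[Example~7.1]{ACHR}, and let $\mathfrak m=(t_1-1,t_2-1)$. Fix $h\geq2$. Let $M_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $M=M_0^{\oplus h}$. For large $e$ there is a linear map $\phi$, with kernel $\QQ1$, from $M_{2h}(\QQ)$ into the forms of degree $e$ in $t_1-1$ and $t_2-1$. Put $x:=(\phi(e_{ij}))_{i,j}$, where the $e_{ij}$ are the matrix units, and put $y:=\phi(M)$.

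For a rational row $a$ and column $b$, we have $axb=\phi\big((a_ib_j)_{i,j}\big)$. Suppose that $y\precsim x^{\oplus\ell}$. Reducing modulo $\mathfrak m^{e+1}$ shows that $M-\lambda1$ has rank at most $\ell$ for some $\lambda\in\QQ$. Since $M$ has no rational eigenvalue, $\ell(y,x)\geq2h$.

On the other hand, $1_2\otimes M-M_0\otimes1_{2h}$ has rank $2h$, and applying $\phi$ to its four blocks gives $y^{\oplus2}$. Writing it as a sum of $2h$ matrices of rank one, we find $y^{\oplus2}\precsim x^{\oplus2h}$. Thus $\rho(y,x)\leq h$, and \eqref{bound} fails.
\end{example}

The remaining examples are rank-2 Bratteli diagrams. At level $n$ there are one vertex $v_n$ and one red loop $f_n$, and there is a nonempty finite set $E_n$ of blue edges from $v_{n+1}$ to $v_n$. The factorizations are $f_ne=\pi_n(e)f_{n+1}$, where $\pi_n$ is a permutation of $E_n$. These $2$-graphs are cofinal, and they are aperiodic when the cycle lengths of the $\pi_n$ are unbounded \cite[\S7.2]{ACHR}. There is a unique invariant Radon measure $\mu$ with $\mu(v_0\L^\infty)=1$, and on $v_0\L^\infty=\prod_nE_n$ it is the product of the uniform measures.

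Put $p:=p_{v_0}$ and $x:=p-s_{f_0}$. The corner $p\KP_\Bbbk(\L)p$ is the increasing union of the algebras of matrices over $\Bbbk[t^{\pm1}]$ indexed by $E_0\times\dots\times E_n$. In the $n$th of these, $x=1-t\Pi_n$, where $\Pi_n$ is the permutation matrix of $\pi_0\times\dots\times\pi_n$.

\begin{example}
Both values allowed by \eqref{bound} occur. Let $|E_n|=n+2$, and let $\pi_n$ be a single cycle. Each cycle of $\Pi_n$ has some length $j\geq n+2$, and on it $1-t\Pi_n$ has a unitriangular submatrix of size $j-1$. So every dimension function satisfies $\psi(x)\geq(1-\frac1{n+2})\psi(p)$ for all $n$. Hence $\psi(x)=\psi(p)$, and $\rho(p,x)=1$. But $\det(1-t\Pi_n)$ vanishes at $t=1$, so it is never a unit, and $p\not\precsim x$. Thus $\ell(p,x)=2=\rho(p,x)+1$. In the same simple algebra, $\ell(p,p)=1=\rho(p,p)$.
\end{example}

\begin{example}
Periodic paths can affect $\ell$ even when $\L$ is aperiodic. Let $\pi_n$ have one cycle of length $n+2$ and fix all other edges, and choose the $E_n$ so large that $\sum_n(n+2)/|E_n|<\ep$. If $\delta_z$ is the rank over the fraction field of $\Bbbk[P_z]$, then $\psi_{\mu,\delta}(x)=1=\psi_{\mu,\delta}(p)$. Now let $\delta_z$ be the rank after evaluation at $t=1$. The columns of $x[c]$ at paths fixed by $\prod_n\pi_n$ then evaluate to $0$, so $\psi_{\mu,\delta}(x)<\ep$. Hence $\ell(p,x)>1/\ep$. So in Theorem~\ref{simple} it is not enough to test the generic rank attached to each graph trace.
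\end{example}

\begin{remark}
Theorem~\ref{main} decides when \eqref{bound} holds for all coefficient rings, and Theorem~\ref{simple} covers every simple Kumjian-Pask algebra over a field. We have not determined, for one fixed ring, which of the remaining non-branching graphs satisfy \eqref{bound}.
\end{remark}

\end{document}
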